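\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\title{Small subset sums in Euclidean space:\\ the sharp constant for every cardinality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T(B_2^n,k)$ be the smallest radius within which one can always find a sum of exactly $k$ members of a zero-sum family in the Euclidean unit ball of $\R^n$. This constant was known for $k\le(n+1)/2$ and for one or two residue classes of $k$ modulo $n+1$. We determine it for all $n$ and $k$, which answers a question of Pinasco. For $n\ge3$ and $k>(n+3)/2$ we also find all extremal families: they are made of copies of the vertices of an explicit orthocentric simplex, to which in some even-dimensional cases the orthocenter may be added once. The proof combines a refinement of Tinarrage's rounding inequality with a structure theorem for the polytope of fractional selections.
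\end{abstract}

\section{Introduction}

Among bounded vectors with sum zero one can always find a prescribed number whose sum is short. To measure this, Ambrus, B\'ar\'any and Grinberg \cite{abg} introduced the constant $T(B,k)$ of a unit ball $B\subset\R^n$. It is the supremum of
\[
 \min_{|A|=k}\Bigl\|\sum_{i\in A}v_i\Bigr\|
\]
over all families $v_1,\ldots,v_m\in B$ with $m\ge k$ and $\sum_iv_i=0$; the $v_i$ need not be distinct. They showed that $\sup_kT(B_2^n,k)$ has order $\sqrt n$ for the Euclidean ball $B_2^n$.

Throughout, $p=n+1$ and $r=\lfloor p/2\rfloor$, and we call $r$ and $p-r$ \emph{central}. Using a rounding inequality of Tinarrage \cite{tinarrage}, Pinasco \cite{pinasco} proved that
\[
 T(B_2^n,k)^2\le L_n:=\frac{\lfloor(n+1)^2/4\rfloor}{n},
\]
with equality when $k$ has a central residue modulo $p$, and that $T(B_2^n,k)^2=k(p-k)/n$ for $k\le p-r$. For $n\ge3$ he classified the families attaining $L_n$; all are built on a regular simplex. For the other values of $k$ he asked for the constant, left open whether its square is less than $L_n$, and gave an example showing that $T(B_2^4,4)^2\ge11/8$ \cite[Section 7]{pinasco}. We settle all these cases.

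Let $n\ge3$ and $k>p-r$, and let $bp$ be a multiple of $p$ nearest to $k$. Put
\[
 \delta=r-|k-bp|,\qquad \eps=\frac{\delta(p-\delta)}{(k-2b)^2-1}.
\]
Thus $\delta$ is the distance from $k$ to the integers with central residue. The denominator is positive except for $n=k=3$, where we set $\eps=\infty$.

The extremal simplices are defined for $k\ge4$. Call $q$ \emph{admissible} if $q=p-r$ and $k\le bp$, or if $q=r$ and $k\ge bp$. Take integers $a_1,\ldots,a_p$ that differ by at most one and have sum $k-q$, and put
\begin{equation}\label{eq:theta}
 c=\frac{p-2q}{p-2},\qquad \theta_i=\frac{2a_i+1-c}{2(k-c)} .
\end{equation}
Let $S_q$ be the simplex inscribed in the unit sphere whose vertices $u_1,\ldots,u_p$ satisfy
\[
 \norm{u_i-u_j}^2=\frac{\mu}{1-2\theta_i}+\frac{\mu}{1-2\theta_j}\qquad(i\ne j)
\]
for a constant $\mu>0$. It is constructed in Section~\ref{ss:model}, where we see that $\sum_i\theta_iu_i=0$ and that its altitudes meet at the \emph{orthocenter} $\sum_iu_i/(n-1)$.

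\begin{theorem}\label{th:main}
Let $n\ge3$.

\smallskip\noindent
\textup{(i)} For every $k>p-r$,
\[
 T(B_2^n,k)^2=\tau:=1+\frac{\lfloor(n-1)^2/4\rfloor}{n+\eps}.
\]

\noindent
\textup{(ii)} Let $k\ge r+2$. A zero-sum family $v_1,\ldots,v_m\in B_2^n$ with $m\ge k$ satisfies $\min_{|A|=k}\norm{\sum_{i\in A}v_i}^2=\tau$ if and only if, for an admissible $q$ and after an orthogonal transformation, one of the following holds.
\begin{enumerate}
\item Every member is a vertex of $S_q$.
\item The dimension $n$ is even, $q=r+1$, one member is the orthocenter of $S_q$, and all the others are vertices of $S_q$.
\end{enumerate}
\end{theorem}

In (ii) the zero sum determines the multiplicities up to one parameter $N$: the vertex $u_i$ occurs $N\theta_i$ times in the first case and $N\theta_i-1/(n-1)$ times in the second. For $\delta=0$ the simplex is regular, its orthocenter is the origin, and we recover the cases in \cite[Theorem 1.1]{pinasco}. For $n=k=4$ we get $\tau=11/8$, so Pinasco's example is optimal; it is of the second type. For $n=3$ and $k=3,4,5,6$ the values of $\tau$ are $1$, $16/13$, $35/27$ and $4/3$. Dimensions one and two are treated in Section~\ref{sec:last}, so that $T(B_2^n,k)$ is known for all $n$ and $k$.

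The upper bound rests on a rounding inequality that takes the position of the origin into account. As in \cite{pinasco}, we write
\[
 \Delta(N,q)=\Bigl\{x\in[0,1]^N:\sum_ix_i=q\Bigr\},\quad
 \cV(N,q)=\Delta(N,q)\cap\{0,1\}^N,\quad R(N,q)=\frac{q(N-q)}{N-1}
\]
for integers $0\le q\le N$, with $R(1,q)=0$. For $x\in\Delta(N,q)$ and vectors $u=(u_1,\ldots,u_N)$ let
\[
 F(x,u)=\min_{y\in\cV(N,q)}\Bigl\|\sum_i(y_i-x_i)u_i\Bigr\|^2 .
\]

\begin{theorem}\label{th:weighted}
Let $n\ge3$, $u\in(B_2^n)^p$ and $x\in\Delta(p,q)$, and suppose that $F(x,u)>L_{n-1}$. Then the $u_i$ are affinely independent. Let $\theta_1,\ldots,\theta_p$ be the barycentric coordinates of the origin, let $\kappa>\sqrt{R(p,q)}$, and put $d_i=\kappa(1-2\theta_i)-(1-2x_i)$. Then all $d_i$ are positive and
\[
 F(x,u)\le\Psi(d):=1+\frac{4(q-1)(p-q-1)}{\bigl(\sum_id_i\bigr)\bigl(\sum_id_i^{-1}\bigr)-(p-2)^2}.
\]
If equality holds, then $(1-2x_i)/d_i$ does not depend on $i$.
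\end{theorem}

We have $\Psi(d)\le R(p,q)$, with equality only when the $d_i$ coincide, and $R(p,q)$ is Tinarrage's bound.

\subsection*{Idea of the proof}
\emph{The arithmetic obstruction.} At a vertex of the polytope of fractional selections, some vectors are fully selected and $p$ others, which form a simplex, have fractional coefficients. Let $\alpha_i$ be the sum of the $i$th barycentric coordinates of the fully selected vectors. For $\kappa=k$ the numbers in Theorem~\ref{th:weighted} are $d_i=k-1-2\alpha_i$. If the fully selected vectors are copies of vertices of the simplex, the $\alpha_i$ are integers. In general they cannot then be equal, and their most even distribution produces the term $\eps$.

\emph{The polytope.} For an arbitrary family the $\alpha_i$ need not be integers, but we can choose the vertex. In a minimal family whose minimum reaches $\tau$, the fractional coefficients at all vertices lie in a short interval. In a polygon with five or more sides, on the other hand, the distances from some side to the other vertices vary by at least the golden ratio. Hence all two-dimensional faces are triangles or quadrilaterals. The family then splits into $p$ classes, and each vertex uses one vector from every class. Linear programming now yields a vertex at which the $\alpha_i$ are at least as unevenly distributed as integers would have to be.

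\emph{The extremal families.} Equality determines the coefficients and the position of the origin. Moving along a ray of quadratic forms then identifies the simplex as $S_q$, and exchanging a single vector identifies the other members.

The fractional selections come from \cite{abg}. The method of maximizing the rounding error and extracting weights by separation is due to Tinarrage \cite{tinarrage}. We use Pinasco's version of it \cite[Section 3]{pinasco}, in which the vectors are varied directly and a matrix of rank one appears, and we impose an additional constraint on the maximization. Testing the remaining members one at a time is also the strategy of his classification. A simple polytope whose two-dimensional faces are triangles or quadrilaterals is known to be combinatorially a product of simplices, see \cite[Theorem 2.1(b)]{ym}; we prove the part of this that we need. For orthocentric simplices in general we refer to \cite{ehm}.

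\section{Preliminaries}

Until Section~\ref{sec:last} we assume that $n\ge3$.

\subsection{Rounding}

We quote one result, due to Tinarrage \cite[Lemma 7]{tinarrage} and stated for the unit ball in \cite[Theorem 3.1]{pinasco}: if $u_1,\ldots,u_N$ lie in a Euclidean ball of radius $\varrho$ and $x\in\Delta(N,q)$, then
\begin{equation}\label{eq:tin}
 F(x,u)\le\varrho^2R(N,q).
\end{equation}
Both $R(N-1,q)$ and $R(N-1,q-1)$ are at most $R(N,q)$ whenever they are defined. In particular $R(N,q)\le L_{n-1}$ for $N\le n$.

\begin{lemma}\label{lem:nondeg}
If $u\in(B_2^n)^p$, $x\in\Delta(p,q)$ and $F(x,u)>L_{n-1}$, then $2\le q\le p-2$, all $x_i$ lie in $(0,1)$, and the $u_i$ are affinely independent.
\end{lemma}

\begin{proof}
For the other values of $q$ we have $R(p,q)\le1\le L_{n-1}$. If $x_i\in\{0,1\}$, take $y_i=x_i$ and apply \eqref{eq:tin} to the other $n$ vectors. If the $u_i$ have an affine dependence, adding a multiple of it to $x$ leaves $F$ unchanged and leads to the previous case.
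\end{proof}

The next lemma keeps the coefficients away from $0$ and $1$ quantitatively.

\begin{lemma}\label{lem:coord}
Let $u\in(B_2^n)^p$ and $x\in\Delta(p,q)$ with $0<x_i<1$. If $R(p-1,q)\le\rho<t\le F(x,u)$ and $\rho>0$, then $x_i^2\ge\rho(1-\rho/t)$.
\end{lemma}

\begin{proof}
Consider $u_0,\ldots,u_N\in B_2^n$ and $x\in\Delta(N+1,q)$ with $x_0=\xi\in(0,1)$, so that $1\le q\le N$. Let $G(x)$ be the minimum in the definition of $F$, restricted to $y_0=0$. We show by induction on $N$ that
\begin{equation}\label{eq:G}
 G(x)\le\max_{0\le h\le1}\bigl\{R(N,q)(1-h^2)+\xi^2(1+h)^2\bigr\}.
\end{equation}
We may assume that $x$ maximizes $G$ for the given vectors and $\xi$. If some $x_j$ is $0$ or $1$, then $N\ge2$; take $y_j=x_j$ and use the induction hypothesis.

Otherwise let $E$ be the affine hull of $u_1,\ldots,u_N$ and $h=\dist(0,E)$. The set $X$ of sums of $q$ of these vectors lies in the affine subspace $qE$. Let $z=\sum_{j\ge0}x_ju_j$ and let $z'$ be its orthogonal projection onto $qE$. Then
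\[
 G(x)=\norm{z-z'}^2+\dist(z',X)^2,\qquad \norm{z-z'}=\xi\dist(u_0,E)\le\xi(1+h).
\]
Small changes of $x_1,\ldots,x_N$ move $z$ in any direction parallel to $E$. If $z'\notin\conv X$, one such direction increases the distance to every point of $X$, contrary to maximality. So $z'\in\conv X$. Since $E\cap B_2^n$ is a ball of radius $\sqrt{1-h^2}$, inequality \eqref{eq:tin} gives \eqref{eq:G}.

With $N=p-1$ and $\xi=x_i$ we obtain $x_i^2(1+h)^2\ge t-\rho+\rho h^2$ for some $h$. By Cauchy--Schwarz, $(1+h)^2\le(t-\rho+\rho h^2)\bigl(\frac1{t-\rho}+\frac1\rho\bigr)$, and the lemma follows.
\end{proof}

\subsection{Polygons}

Let $\varphi=(1+\sqrt5)/2$. The following is a variant of the familiar fact that five points in general position span two triangles with area ratio at least $\varphi$.

\begin{lemma}\label{lem:polygon}
A convex polygon with at least five vertices has a side, and two vertices not on it, whose distances from the line of that side have ratio at least $\varphi$.
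\end{lemma}

\begin{proof}
Suppose not. Choose consecutive vertices $V_1,\ldots,V_5$ so that $V_2V_3V_4$ has least area among the triangles formed by three consecutive vertices. In suitable affine coordinates $V_2=(1,0)$, $V_3=(0,0)$ and $V_4=(0,1)$. Write $V_1=(x_1,y_1)$ and $V_5=(x_5,y_5)$. Minimality gives $y_1,x_5\ge1$, and the two sides at $V_3$ give $0<x_1,y_5<\varphi$. The function $f(x,y)=x_5(1-y)+(y_5-1)x$ vanishes on $V_4V_5$ and is positive at the other vertices. We have $0<f(V_1)\le(y_5-1)x_1$ and $f(V_2)\ge y_5$. Hence
\[
 \frac{f(V_2)}{f(V_1)}\ge\frac{y_5}{(y_5-1)x_1}>\frac1{\varphi-1}=\varphi,
\]
a contradiction.
\end{proof}

\subsection{The constant}\label{ss:constant}

Let $k>p-r$. For $2\le q\le\min(k,p-2)$ write $k-q=ap+s$ with $0\le s<p$, and put
\[
 D=k-2a-3,\qquad \eps_q=\frac{s(p-s)}{D(D+2)},\qquad \tau_q=1+\frac{(q-1)(p-q-1)}{p-1+\eps_q}.
\]
If $k\ge4$, then $D\ge1$. The only other case is $n=k=3$, $q=2$, where $s=1$ and $D=0$. When $D\ge1$, a vector $d$ with $s$ coordinates equal to $D$ and $p-s$ equal to $D+2$ satisfies
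\begin{equation}\label{eq:psi}
 \Bigl(\sum_id_i\Bigr)\Bigl(\sum_id_i^{-1}\Bigr)=p^2+4\eps_q,\qquad \Psi(d)=\tau_q .
\end{equation}

\begin{lemma}\label{lem:bestq}
Let $k\ge4$. Then $\tau_q\le\tau$, with equality for admissible $q$. If $k\ge r+2$, equality holds for no other $q$.
\end{lemma}

\begin{proof}
The formula for $\eps_q$ remains valid if $s=p$ is allowed. For central $q$ we may therefore take $a=b-1$, so that $D(D+2)=(k-2b)^2-1$ and $s=k-bp+p-q$. Among central $q$, the least value of $s(p-s)$ is $\delta(p-\delta)$, and it is attained exactly at the admissible ones. For these, $\tau_q=\tau$.

Let $q$ be noncentral, so that $r\ge3$, and let $q'$ be its neighbor closer to $p/2$. In passing from $q$ to $q'$, the numerator $(q-1)(p-q-1)$ increases by at least $1$ from a value at most $r(r-2)$ if $p$ is even, and by at least $2$ from a value at most $(r+1)(r-2)$ if $p$ is odd. In both cases it grows by a factor of at least $1+1/(r(r-2))$.

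We can use the same $a$ for $q$ and $q'$, and $D+1\ge\min(k-2,p-2)\ge r-1$. Hence
\[
 \eps_{q'}-\eps_q\le\frac{p-1}{D(D+2)}\le\frac{p-1}{r(r-2)},
\]
so the denominator grows by a factor of at most $1+1/(r(r-2))$. Thus $\tau_q\le\tau_{q'}$. If $k\ge r+2$, then $D+1\ge r$ and the inequality is strict.
\end{proof}

The value $k=r+1$ lies in our range only for even $p$. In that case, including $n=k=3$,
\begin{equation}\label{eq:edge}
 \tau=\frac{r^2-1}{2r-1}=R(p,r-1)\ge\frac r2=L_{n-1}.
\end{equation}

\section{The refined rounding inequality}

In this section we prove Theorem~\ref{th:weighted}. Affine independence is part of Lemma~\ref{lem:nondeg}.

\subsection{A constrained maximizer}
Fix $q$ and $\kappa$; note that $\kappa>1$. On the set where $F>L_{n-1}$, the vectors $\theta$ and $d$ depend continuously on $(x,u)$, and $\sum_id_i$ is the positive constant $\sigma=\kappa(p-2)-(p-2q)$. Suppose that positivity or the inequality fails at a pair with value $t_0>L_{n-1}$. For some $t_1\in(1,t_0)$, its vector $d$ lies outside
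\[
 U=\Bigl\{d\in(0,\infty)^p:\ \sum_id_i=\sigma,\ \Psi(d)>t_1\Bigr\}.
\]
The set $U$ is open in its hyperplane. Its closure consists of positive vectors, because $\Psi(d)\to1$ when a coordinate tends to zero. Let $(x,u)$ maximize $F$ on the compact set of pairs with $F\ge t_0$ and $d\notin U$, and put $t=F(x,u)$. By \eqref{eq:tin}, $t<\kappa^2$.

Put $\alpha=\kappa\theta-x$. Then
\[
 d_i=\kappa-1-2\alpha_i,\qquad \sum_i(y_i-x_i)u_i=\sum_i(y_i+\alpha_i)u_i .
\]
By Lemma~\ref{lem:nondeg}, we can parametrize the pairs near $(x,u)$ by $u'$ and by $\alpha'$ with $\sum_i\alpha_i'=\kappa-q$, setting $x'=\kappa\theta(u')-\alpha'$. The constraint $d\notin U$ involves only $\alpha'$. So $u$ is a local maximizer of $\min_y\norm{\sum_i(y_i+\alpha_i)u_i}^2$ for fixed $\alpha$. If some $d_i\le0$, then $(\alpha,u)$ is even a local maximizer in both variables.

\subsection{The second moment}
Call $y$ active if it attains the minimum, and write $Y=y+\alpha$ and $S=\sum_iY_iu_i$. The derivative of $\norm S^2$ along the segment towards $(\alpha',u')$ is
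\[
 2\Bigl\langle S,\ \sum_iY_i(u'_i-u_i)+\sum_i(\alpha'_i-\alpha_i)u_i\Bigr\rangle .
\]
Let $u'$ range over $(B_2^n)^p$. Take $\alpha'=\alpha$ if all $d_i>0$, and otherwise let $\alpha'$ range over a small closed ball about $\alpha$ in its hyperplane. The vectors of derivatives, indexed by the active $y$, form a compact convex set that misses the open positive orthant. Separating these two sets gives a probability distribution on the active $y$ under which every such derivative has nonpositive mean.

Varying one vector at a time, we find $\lambda_i\ge0$ with
\[
 \E[Y_iS]=\lambda_iu_i,\qquad \lambda_i(1-\norm{u_i}^2)=0,\qquad\text{and hence}\quad \sum_i\lambda_i=\E\norm S^2=t .
\]
Each row of the symmetric matrix $\E[YY^\top]-\operatorname{diag}(\lambda)$ is thus a linear relation among the $u_i$, and so a multiple of $\theta$. The matrix therefore equals $\gamma\theta\theta^\top$ for some $\gamma$. Since $\sum_iY_i=\kappa$, we obtain
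\begin{equation}\label{eq:moments}
 \gamma=\kappa^2-t>0,\qquad \E Y_i^2=\lambda_i+\gamma\theta_i^2,\qquad \kappa\,\E Y_i=\lambda_i+\gamma\theta_i .
\end{equation}

\subsection{Positivity}
Suppose that some $d_i\le0$. Varying $\alpha$ gives $\E S=0$, so $\E Y=\kappa\theta$, that is, $\E y=x$. By \eqref{eq:moments}, $\lambda=t\theta$, and computing the variance of $Y_i$ gives $x_i(1-x_i)=t\theta_i(1-\theta_i)$ for all $i$. Hence all $\theta_i$ are positive and all $u_i$ are unit vectors. The relation $\sum_j\theta_ju_j=0$ then forces $\theta_i\le1/2$. As $t>1$, it follows that $1-2\theta_i>|1-2x_i|$. So all $d_i$ are positive, a contradiction.

\subsection{The inequality}
We now know that $\omega_i=d_i/\kappa>0$. The variable $2Y_i-\kappa(1-\omega_i)=2y_i-1$ has square one. Taking means and using \eqref{eq:moments} and $1-\omega_i-2\theta_i=(1-2x_i)/\kappa$, we get
\[
 1=4\lambda_i\omega_i+t(1-\omega_i)^2+\frac{\gamma}{\kappa^2}(1-2x_i)^2 .
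\]
Divide by $\omega_i$ and sum. With $\Omega=\sum_i\omega_i=p-2-(p-2q)/\kappa$, the result is
\[
 (t-1)\sum_i\frac1{\omega_i}=t\bigl(2(p-2)-\Omega\bigr)-\frac{\gamma}{\kappa^2}\sum_i\frac{(1-2x_i)^2}{\omega_i}.
\]
By Cauchy--Schwarz the last sum is at least $(p-2q)^2/\Omega$. Multiplying by $\Omega$ and using $\Omega(2(p-2)-\Omega)=(p-2)^2-(p-2q)^2/\kappa^2$ gives
\[
 (t-1)\,\Omega\sum_i\omega_i^{-1}\le t(p-2)^2-(p-2q)^2 .
\]
Since $(p-2)^2-(p-2q)^2=4(q-1)(p-q-1)$, this says that $t\le\Psi(d)$. As $t>t_1$, we have $d\in U$, a contradiction. This proves positivity and the inequality.

\subsection{Equality}
If $F(x,u)=\Psi(d)$, the inequality just proved shows that $u$ is a local maximizer for fixed $\alpha$. The computation above applies to this pair, and the Cauchy--Schwarz step must be an equality. Hence $(1-2x_i)/d_i$ is constant, which completes the proof of Theorem~\ref{th:weighted}.

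\section{The polytope of fractional selections}

\subsection{A numerical estimate}

For $0<\rho<\tau$ put $g(\rho)=\sqrt{\rho(1-\rho/\tau)}$.

\begin{lemma}\label{lem:num}
Let $k\ge r+2$. Then $\tau>L_{n-1}$. If moreover $(n,k)\ne(7,6)$ and $2\le q\le\min(k,p)-2$, there are $\rho,\rho'\in(0,L_{n-1}]$ with
\[
 \rho\ge R(p-1,q-1),\qquad \rho'\ge R(p-1,q),\qquad \varphi\,g(\rho)+g(\rho')>1 .
\]
\end{lemma}

\begin{proof}
The values of $g$ decrease as $\eps$ increases. For $k\ge p$ we have $k-2b\ge p-2$ and $\delta\le r$, so $\eps$ is at most its value at $k=p$. We may therefore assume that $k\le p$, so that $b=1$ and $k=p-r+\delta$ with $\delta\le r$. For $A>0$, the arithmetic--geometric mean inequality applied to $(A+p)\delta$ and $A(p-\delta)$ gives
\begin{equation}\label{eq:amgm}
 \frac{\delta(p-\delta)}{(\delta+A)^2}\le\frac{p^2}{4A(A+p)} .
\end{equation}
In each case below the expression for $g(L_{n-1})^2$ is positive, which proves the first assertion.

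\emph{The case $p=2r$.} Here $\delta\ge2$. Take $\rho=\rho'=L_{n-1}=r/2$. Then
\[
 \eps=\frac{\delta(2r-\delta)}{(r+\delta-2)^2-1},\qquad g(\rho)^2=\frac{r\bigl(r-(r-2)\eps\bigr)}{4(r^2+\eps)},
\]
and we need $g(\rho)^2>\varphi^{-4}=0.14589\ldots$ In the excluded case $r=4$, $\delta=2$ we have $g(\rho)^2=1/7$. Apart from it, the largest values of $\eps$ for $r=2,3,4,5$ are $4/3$, $1$, $5/8$ and $2/3$. The corresponding values of $g(\rho)^2$ are $3/16$, $3/20$, $22/133$ and $45/308$, all greater than $0.146$. For $r\ge6$, \eqref{eq:amgm} with $A=r-2$ gives
\[
 \frac{(r-2)\eps}{r}\le\frac{r}{3r-2}\cdot\frac{r^2}{r^2-1}\le\frac{27}{70}.
\]
Hence $\eps<1$ and $g(\rho)^2\ge\frac14\cdot\frac{43}{70}\cdot\frac{36}{37}>0.149$.

\emph{The case $p=2r+1$.} Here $\delta\ge1$ and $\eps=\delta(2r+1-\delta)/((r+\delta-1)^2-1)$. Let $\rho_1=r^2/(2r-1)=L_{n-1}$, $\rho_2=(r^2-1)/(2r-1)$ and $g_j=g(\rho_j)$. Then
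\[
 g_1^2=C\,\frac{r-(r-1)\eps}{r+1},\qquad g_2^2=C\,\frac{r+1-(r-2)\eps}{r},\qquad C=\frac{r^2(r^2-1)}{(2r-1)^2(r^2+r+\eps)} .
\]
If $q=r+1$, which requires $\delta\ge2$, we take $(\rho,\rho')=(\rho_1,\rho_2)$ and need $\varphi g_1+g_2>1$. Otherwise we take $(\rho,\rho')=(\rho_2,\rho_1)$ and need $\varphi g_2+g_1>1$, which is weaker because $g_2\ge g_1$. The table covers $r\le4$.
\[
\begin{array}{cc|ccc|l}
 r&\delta&\max\eps&g_1^2&g_2^2&\\ \hline
 2&1&4/3&4/99&3/11&\varphi g_2+g_1>1.04\\
 3&1&3/4&36/425&104/425&\varphi g_2+g_1>1.09\\
 2&2&3/4&20/243&8/27&\varphi g_1+g_2>1.008\\
 3&2,3&2/3&9/95&24/95&\varphi g_1+g_2>1.0006\\
 4&1,\ldots,4&7/12&1296/12103&2760/12103&\varphi g_1+g_2>1.006
\end{array}
\]

Let $r\ge5$ and $h=1/r$. We claim that $\eps\le\frac13+h$. For $\delta=1$ this is clear from $\eps=2r/(r^2-1)$. For $\delta\ge2$, \eqref{eq:amgm} with $A=r-1$ gives
\[
 \eps\le\frac{(2r+1)^2}{12r(r-1)}\cdot\frac{(r+1)^2}{r(r+2)}\le\frac13+h,
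\]
the last step being equivalent to $4r^3-9r^2-30r-1\ge0$. It follows that $C\ge\frac{20}{81}\cdot\frac{30}{30+8/15}>0.242$, so $\sqrt{2C/3}>0.401$, and that
\begin{align*}
 g_1^2&\ge\frac{2C}3\cdot\frac{1-h+\frac32h^2}{1+h}\ge\frac{2C}3(1-h+h^2)^2,\\
 g_2^2&\ge\frac{2C}3(1+h+3h^2)\ge\frac{2C}3\Bigl(1+\frac h2+h^2\Bigr)^2 .
\end{align*}
Therefore
\[
 \varphi g_1+g_2>0.401\Bigl(\varphi^2(1+h^2)-\frac{\sqrt5}2h\Bigr)\ge0.401\Bigl(\varphi^2-\frac5{16\varphi^2}\Bigr)>1 .\qedhere
\]
\end{proof}

\subsection{Critical families}\label{ss:critical}

Let $k>p-r$. Call a family $v_1,\ldots,v_m\in B_2^n$ \emph{feasible} if the polytope
\[
 P=\Bigl\{z\in\Delta(m,k):\ \sum_jz_jv_j=0\Bigr\}
\]
is nonempty. A zero-sum family with $m\ge k$ is feasible, since $(k/m)\one\in P$. Call the family \emph{critical} if it is feasible, no proper subfamily is feasible, and $t=\min_{|A|=k}\norm{\sum_{j\in A}v_j}^2$ satisfies $t\ge\tau$, with strict inequality when $k=r+1$. For the rest of this section we fix a critical family. By \eqref{eq:edge} and Lemma~\ref{lem:num}, $t>L_{n-1}$.

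By minimality, no point of $P$ has a zero coordinate. At a vertex of $P$, let $J$ index the coordinates less than one. The vectors $u=(v_i)_{i\in J}$ are affinely independent, for a dependence would let the point move in two opposite directions. With $x=(z_i)_{i\in J}$, every rounding of $x$ gives a selection of $k$ vectors whose sum is $\sum_{i\in J}(y_i-x_i)v_i$. Thus $F(x,u)\ge t$, and \eqref{eq:tin} forces $|J|=p$. In particular, $x$ has the same sum $q=k+p-m$ at all vertices, and
\[
 2\le q\le p-2,\qquad t\le F(x,u)\le R(p,q).
\]
We refer to a vertex by its set $J$.

Put $\zeta_j=1-z_j$. The constraints $z_j\ge0$ are never tight on $P$, so $P$ is defined within its affine space by $\zeta_j\ge0$, and exactly $p$ of the $\zeta_j$ are positive at each vertex. Fix a vertex $J$. For $j\notin J$ write $v_j=\sum_{i\in J}\alpha_{ij}v_i$ with $\sum_{i\in J}\alpha_{ij}=1$. The $\zeta_j$ with $j\notin J$ are affine coordinates on $P$, and
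\begin{equation}\label{eq:pivot}
 \zeta_i=1-x_i-\sum_{j\notin J}\alpha_{ij}\zeta_j\qquad(i\in J).
\end{equation}
So $P$ is a simple polytope of dimension $m-p=k-q$. Finally, put $\alpha_i=\sum_{j\notin J}\alpha_{ij}$. Since $\sum_{i\in J}(\alpha_i+x_i)v_i=0$, the barycentric coordinates of the origin are given by
\begin{equation}\label{eq:origin}
 k\theta_i=\alpha_i+x_i\qquad(i\in J).
\end{equation}

\subsection{Two-dimensional faces}

\begin{lemma}\label{lem:faces}
Every two-dimensional face of $P$ is a triangle or a quadrilateral.
\end{lemma}

\begin{proof}
If such a face exists, then $q\le k-2$. This excludes $k=r+1$, since then $t\le R(p,q)\le R(p,r-1)=\tau$. On a two-dimensional face, $p+2$ of the $\zeta_j$ are not identically zero. Exactly one of them vanishes on each side, and it is proportional to the distance from the line of that side.

Suppose that $(n,k)\ne(7,6)$, and take $\rho,\rho'$ from Lemma~\ref{lem:num}. Applying Lemma~\ref{lem:coord} to $\one-x$ and to $x$, we see that each positive $\zeta_i$ at a vertex lies in $[g(\rho),1-g(\rho')]$. The ratio of the endpoints is less than $\varphi$, so Lemma~\ref{lem:polygon} gives the result.

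Let $(n,k)=(7,6)$. Then $\tau=28/13>15/7=R(8,3)$, so $q=4$ and $P$ is itself a polygon. Suppose that it has at least five vertices. Let $M$ be the largest value taken on $P$ by those coordinates $\zeta_j$ that vanish on some side, and let $\zeta_i=M$ at the vertex $J$, where $\zeta_i$ is such a coordinate. Lemmas~\ref{lem:coord} and~\ref{lem:polygon} give $M\ge\varphi\,g(2)=\varphi/\sqrt7$, so $x_i<0.39$. Since $\zeta_i$ is maximal at $J$, both coefficients $\alpha_{ij}$ are nonnegative. Evaluating \eqref{eq:pivot} at a point where $\zeta_i=0$ gives $M\le M\alpha_i$. Hence $6\theta_i\ge1+x_i$ by \eqref{eq:origin}.

Apply Theorem~\ref{th:weighted} with $\kappa=8/5$, which is allowed as $R(8,4)=16/7<\kappa^2$. We have $\sum_jd_j=9.6$ and $0<d_i\le(1+22x_i)/15<0.64$. By convexity,
\[
 \Bigl(\sum_jd_j\Bigr)\Bigl(\sum_jd_j^{-1}\Bigr)\ge9.6\Bigl(\frac1{0.64}+\frac{49}{8.96}\Bigr)=67.5 .
\]
Thus $t\le1+36/31.5=15/7<\tau$, a contradiction.
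\end{proof}

\subsection{The choice of a vertex}

For a vertex $J$ and $j\notin J$, increasing $\zeta_j$ alone traces an edge of $P$. At the other end of this edge exactly one index $e_J(j)\in J$ has been replaced by $j$. The sets $\{i\}\cup e_J^{-1}(i)$, $i\in J$, partition $\{1,\ldots,m\}$ into $p$ classes.

\begin{lemma}\label{lem:classes}
This partition does not depend on the vertex $J$.
\end{lemma}

\begin{proof}
The graph of $P$ is connected, so it is enough to compare $J$ with $J'=(J\setminus\{i\})\cup\{j\}$, where $i=e_J(j)$. Clearly $e_{J'}(i)=j$. Let $l\notin J\cup\{j\}$, and consider the face on which only the $\zeta$-coordinates in $J\cup\{j,l\}$ can be positive. Label each of its sides by the coordinate vanishing there. Going around the face, we meet consecutively the labels
\[
 e_J(l),\quad j,\quad l,\quad i,\quad e_{J'}(l).
\]
If the face is a triangle, then $e_J(l)=i$ and $e_{J'}(l)=j$. If it is a quadrilateral, then $e_J(l)=e_{J'}(l)$. In both cases $l$ stays in the same class.
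\end{proof}

Let $a$, $s$ and $D$ be as in Section~\ref{ss:constant}, for the value $q$ of our family.

\begin{lemma}\label{lem:vertex}
If a critical family exists, then $k\ge4$, and $P$ has a vertex at which
\begin{equation}\label{eq:chain}
 t\le F(x,u)\le\Psi(d)\le\tau_q,\qquad\text{where }d_i=k-1-2\alpha_i .
\end{equation}
If $\Psi(d)=\tau_q$ there, then $s$ of the $\alpha_i$ equal $a+1$ and the others equal $a$.
\end{lemma}

\begin{proof}
The $p$ classes have total size $m=p(a+1)+s$. So the union $K$ of $s$ largest classes has at least $s(a+2)$ elements. Choose a vertex $J$ maximizing $\sum_{j\in K}\zeta_j$. By Lemma~\ref{lem:classes}, $I=J\cap K$ has exactly $s$ elements. The objective does not increase along any edge from $J$, so \eqref{eq:pivot} shows that $\sum_{i\in I}\alpha_{ij}\ge1$ for $j\in K\setminus J$ and $\sum_{i\in I}\alpha_{ij}\ge0$ for the other $j\notin J$. Summing over $j$,
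\[
 \sum_{i\in I}\alpha_i\ge s(a+1).
\]

Apply Theorem~\ref{th:weighted} with $\kappa=k$; note that $R(p,q)\le q<k^2$. By \eqref{eq:origin} its numbers are $d_i=k-1-2\alpha_i$. They are positive and have sum $sD+(p-s)(D+2)$. If $s=0$, the lemma follows from Cauchy--Schwarz. Otherwise their mean $D_1$ on $I$ is at most $D$, and their mean $D_2$ on $J\setminus I$ is at least $D+2$. In particular $D>0$, which excludes $n=k=3$. By convexity,
\[
 \Bigl(\sum_id_i\Bigr)\Bigl(\sum_id_i^{-1}\Bigr)\ge p^2+s(p-s)\Bigl(\frac{D_2}{D_1}+\frac{D_1}{D_2}-2\Bigr)\ge p^2+4\eps_q .
\]
Equality requires $d_i=D$ on $I$ and $d_i=D+2$ on $J\setminus I$.
\end{proof}

\section{The sharp bound and its consequences}

\subsection{The orthocentric simplices}\label{ss:model}

Let $k\ge4$, let $q$ be admissible, and take $a_i$, $c$ and $\theta_i$ from \eqref{eq:theta}. Then $|c|<1$, $\theta_i>0$ and $\sum_i\theta_i=1$. Put
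\[
 d_i=k-1-2a_i,\qquad \pi_i=1-2\theta_i=\frac{d_i}{k-c}.
\]
The vector $d$ is of the kind considered in \eqref{eq:psi}. So $0<\pi_i<1$, and $\sum_i\pi_i=p-2$. Define $\mu$ and $w_i$ by
\[
 \frac1\mu=1+\sum_i\frac{\theta_i^2}{\pi_i}=\frac14\Bigl(\sum_i\frac1{\pi_i}-p+2\Bigr),\qquad w_i=\frac\mu{\pi_i}.
\]
Give the $n$-dimensional space $H=\{\xi\in\R^p:\sum_i\xi_i=0\}$ the Euclidean norm with square $Q(\xi)=\sum_iw_i\xi_i^2$, and put $u_i=e_i-\theta$, where $e_i$ is the standard basis. Then
\[
 \norm{u_i}^2=w_i\pi_i+\sum_jw_j\theta_j^2=1,\qquad \norm{u_i-u_j}^2=w_i+w_j,\qquad \sum_i\theta_iu_i=0 .
\]
This is the simplex $S_q$. The point $o=\sum_iu_i/(p-2)$ has barycentric coordinates $\pi_i/(p-2)$, so it lies in the simplex. Since $w_i\pi_i$ is constant, $o-u_i$ is orthogonal to $u_j-u_l$ for all $j,l\ne i$. Thus $o$ is the orthocenter.

For $c'\in\R$ put $x(c')=(\one-c'\pi)/2$, and let $y\in\mathbb Z^p$ have the same coordinate sum as $x(c')$. Apply the identity
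\begin{equation}\label{eq:square}
 (y_i-x_i)^2=y_i(y_i-1)+(1-2x_i)(y_i-x_i)+x_i(1-x_i)
\end{equation}
with $x=x(c')$. As $w_i(1-2x_i)=c'\mu$ is constant, the middle terms cancel in the weighted sum, and we get
\begin{equation}\label{eq:model}
 Q\bigl(y-x(c')\bigr)=\sum_iw_iy_i(y_i-1)+1+\frac{\mu(p-2)}4\,(1-c'^2).
\end{equation}
The first sum is nonnegative, and it vanishes for $y\in\{0,1\}^p$. For $c'=\pm c$ the remaining terms add up to $\Psi(d)$, which equals $\tau$ by \eqref{eq:psi} and Lemma~\ref{lem:bestq}.

A direct computation gives $x(c)_i=k\theta_i-a_i$; moreover $x(c)\in\Delta(p,q)$. Consider a sum of $k$ points that contains $u_i$ exactly $a_i+y_i$ times and $o$ exactly $j$ times. As an element of $H$, it equals
\begin{equation}\label{eq:sums}
 y-x\Bigl(c+\frac{2j}{p-2}\Bigr).
\end{equation}

\subsection{The value of the constant}

\begin{proof}[Proof of Theorem~\ref{th:main}(i)]
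Let $k\ge4$. By \eqref{eq:model} and \eqref{eq:sums} with $j=0$, every sum of $k$ vertices of $S_q$, repetitions allowed, has squared norm at least $\tau$. The $\theta_i$ are rational, so $N\theta_i$ copies of each $u_i$, for a suitable integer $N\ge k$, form a zero-sum family. For $n=k=3$ use a regular tetrahedron: every sum of three vertices, repetitions allowed, has norm at least one.

Conversely, suppose that all sums of $k$ members of some feasible family have squared norm greater than $\tau$. A minimal feasible subfamily is then critical with $t>\tau$. Lemmas~\ref{lem:vertex} and~\ref{lem:bestq} give $t\le\tau_q\le\tau$, a contradiction.
\end{proof}

\begin{corollary}
If the residue of $k$ modulo $p$ is not central, then $T(B_2^n,k)^2<L_n$. For fixed $n$, we have $T(B_2^n,k)^2=L_n-O(k^{-2})$ as $k\to\infty$.
\end{corollary}

\begin{proof}
For $k<r$ use the value $k(p-k)/n$. For $k>p-r$, the formula for $\tau$ decreases strictly in $\eps$ and gives $L_n$ at $\eps=0$. Finally, $\eps=0$ only for $\delta=0$, and $\eps=O(k^{-2})$.
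\end{proof}

Tinarrage's approximate Carath\'eodory theorem \cite[Theorem 3]{tinarrage} approximates an arbitrary point of the convex hull of a subset of $B_2^n$ by an average of $k\ge r$ of its points, with error at most $\sqrt{L_n}/k$. For the center of the ball we obtain the exact error.

\begin{corollary}
Let $k>p-r$, $X\subset B_2^n$ and $0\in\conv X$. Then some average of $k$ points of $X$, repetitions allowed, has norm at most $\sqrt\tau/k$. This bound is optimal for every $n$ and $k$ in this range.
\end{corollary}

\begin{proof}
Write $0$ as a convex combination of points of $X$. Taking $k$ copies of each point gives a feasible family, and the upper bound above used only feasibility. The lower bound allowed repetitions.
\end{proof}

\section{Extremal families}

We first determine which vectors can be added to $S_q$. We keep the notation of Section~\ref{ss:model}.

\begin{lemma}\label{lem:extra}
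Let $x=x(c')$ with $c'=\pm c$, and let $q'=\sum_ix_i$. Let $v=\sum_i\beta_iu_i\in B_2^n$ with $\sum_i\beta_i=1$, and suppose that $Q(y+\beta-x)\ge\tau$ for all $y\in\cV(p,q'-1)$. Then either $v$ is a vertex of $S_q$, or $p=2q'-1$ and $v=o$.
\end{lemma}

\begin{proof}
Put $\ell=q'-1$. Since $q'$ is central, $1\le\ell\le p-3$ and $2\ell\le p-1$. Put $f_i=w_i\beta_i$ and $f(E)=\sum_{i\in E}f_i$. For the indicator $y$ of a set $E$ of size $\ell$, identity \eqref{eq:square} gives $\sum_iw_i(y_i-x_i)^2=\tau-c'\mu$. Also $2\sum_if_i(y_i-x_i)=f(E)-f(E^c)+c'\mu$. So the hypothesis reads
\begin{equation}\label{eq:extra}
 \sum_if_i\beta_i\ge f(E^c)-f(E)\qquad(|E|=\ell).
\end{equation}
On the other hand, $\norm v^2=Q(\beta-\theta)=1+\sum_if_i\beta_i-\sum_if_i\le1$. Hence $f(E)\ge0$ whenever $|E|=\ell$.

Fix an index $j$ and an integer $0\le h\le\ell$. Since $p-2-\pi_j>p-3$, the vector $\bigl(h\pi_i/(p-2-\pi_j)\bigr)_{i\ne j}$ lies in the relative interior of $\Delta(p-1,h)$. It is therefore the mean of the indicator of a random $h$-element set $E'$ avoiding $j$, with all such sets having positive probability. As $\pi_if_i=\mu\beta_i$,
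\[
 \E f(E')=\frac{h\mu(1-\beta_j)}{p-2-\pi_j}.
\]
Taking $h=\ell$ shows that $\beta_j\le1$. If $\beta_j=1$, then $f$ vanishes on all $\ell$-element sets avoiding $j$, so $f_i=0$ for $i\ne j$ and $v=u_j$. Taking $h=\ell-1$ and $E=E'\cup\{j\}$ gives
\[
 -\beta_j\le(1-\beta_j)\,\frac{(\ell-1)\pi_j}{p-2-\pi_j}.
\]
The fraction is less than $1/2$, so $\beta_j>-1$.

Thus, if $v$ is not a vertex, then $|\beta_i|<1$ for all $i$. Let $E$ index the $\ell$ smallest $f_i$, and let $f^*\ge0$ be the largest of these. Inequality \eqref{eq:extra} becomes
\[
 \sum_i(f_i-f^*)\beta_i\ge(p-2\ell-1)f^*+\sum_i|f_i-f^*| .
\]
This forces $f_i=f^*$ for all $i$, so $\beta$ is proportional to $\pi$ and $v=o$. Then $f^*>0$, and therefore $p=2\ell+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(ii)]
For the listed families, \eqref{eq:model} and \eqref{eq:sums} show that the minimum is at least $\tau$. Indeed, in the second case $c=-1/(p-2)$, so $j=1$ corresponds to $c'=-c$. By part (i) the minimum equals $\tau$.

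Conversely, let a family attain $\tau$. A minimal feasible subfamily is critical, and by Lemma~\ref{lem:bestq} all the inequalities in \eqref{eq:chain} are equalities. So $q$ is admissible and, after relabeling, $J=\{1,\ldots,p\}$ and $\alpha_i=a_i$. The equality statement of Theorem~\ref{th:weighted} and $\sum_id_i=(p-2)(k-c)$ give $1-2x_i=cd_i/(k-c)$. Hence $x=x(c)$, and by \eqref{eq:origin} the barycentric coordinates of the origin are those in \eqref{eq:theta}.

Consider the form $Q'(\xi)=\norm{\sum_{i\in J}\xi_iv_i}^2$ on $H$. It satisfies
\[
 Q'(y-x)\ge\tau=Q(y-x)\quad(y\in\cV(p,q)),\qquad Q'(e_i-\theta)\le1=Q(e_i-\theta)\quad(i\in J).
\]
The same inequalities hold for $Q+h(Q'-Q)$ for every $h\ge0$. If $Q'-Q$ were not positive semidefinite, one of these forms would be positive semidefinite and singular. It would realize the $e_i-\theta$ as affinely dependent vectors of $B_2^n$ with $F\ge\tau>L_{n-1}$, contrary to Lemma~\ref{lem:nondeg}. So $Q'-Q$ is positive semidefinite. It is nonpositive on the vectors $e_i-\theta$, which span $H$, and therefore $Q'=Q$. We may thus assume that $v_i=u_i$ for $i\in J$.

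Let $A_0$ index the other members of the minimal subfamily, and let $v=\sum_i\beta_iu_i$ be one of them. Consider the selections consisting of $q+1$ indices from $J$ and all of $A_0$ except $v$. They show that Lemma~\ref{lem:extra} applies with $\one-x=x(-c)$ and $q'=p-q$. So $v$ is a vertex, or $p=2q+1$ and $v=o$. In the latter case $x+\beta=x(-c)\in\Delta(p,q+1)$, so the subfamily remains feasible without $v$. This contradicts minimality.

Now let $v$ be a member outside the minimal subfamily. The selections consisting of $A_0$, $v$ and $q-1$ indices from $J$ show that Lemma~\ref{lem:extra} applies with $x(c)$. So $v$ is a vertex, or $p=2q-1$ and $v=o$. Finally, suppose that there were two copies of $o$. Select both, together with $A_0$ and $q-2$ indices from $J$. By \eqref{eq:model} with $c'=-3c\ne0$, this sum has squared norm less than $\tau$, a contradiction.
\end{proof}

\section{Boundary cases}\label{sec:last}

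The condition $k\ge r+2$ in Theorem~\ref{th:main}(ii) leaves out one cardinality of part (i), namely $k=r+1$ for odd $n$. There the conclusion fails. By \eqref{eq:edge}, the vertices of a centered regular simplex together with $v$ and $-v$ attain $\tau$ for every sufficiently short $v$. We do not classify the extremal families in this case.

For $n=2$ we have $T(B_2^2,k)=1$ for all $k\ge1$. The upper bound is $L_2=1$. For odd $k$ it is attained by copies of two opposite unit vectors. For even $k$, carry out the construction of Section~\ref{ss:model} with $p=3$, $q=2$ and $c=-1$. The $d_i$ are positive, and \eqref{eq:model} gives the lower bound $1$.

For $n=1$ the constant is again $1$ for odd $k$, while
\[
 T(B_2^1,k)=\frac k{k+1}\qquad\text{for even }k\ge2 .
\]
For the lower bound take $k-1$ copies of $1$ and $k+1$ copies of $-(k-1)/(k+1)$. Every sum of $k$ members is an odd multiple of $k/(k+1)$. For the upper bound, suppose that all sums of $k$ members have absolute value at least $T>0$. The argument of Section~\ref{ss:critical} shows that a minimal feasible subfamily has $k+1$ members. Their total $\sigma$ lies in their convex hull, at distance at least $T$ from each of them. By symmetry we may assume that $j\ge k/2+1$ members are at least $\sigma+T$. Some member is at most $\sigma-T$, so $\sigma\ge T-1$. Combining this with $\sigma\ge j(\sigma+T)-(k+1-j)$ gives $(2j-1)T\le k$, and hence $T\le k/(k+1)$.

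\end{document}
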